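\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\title[Bj\"orner's problem for finite Coxeter groups]{Bj\"orner's problem for Kazhdan--Lusztig polynomials of finite Coxeter groups}
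\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Polo showed that every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial $P_{u,v}$ of a symmetric group. Bj\"orner asked whether every Kazhdan--Lusztig polynomial also arises from a \emph{lower} interval, as $P_{e,w}$. We answer this negatively for finite Coxeter groups: all of these groups together produce only finitely many polynomials $P_{e,w}$ of each degree. A main tool is a graded refinement of the Billey--Braden pattern inequality. The theorem fails for infinite Coxeter groups, and the form of the question which allows them remains open.
\end{abstract}
\maketitle

\section{Introduction}

To a pair of elements $u\le v$ of a Coxeter group, Kazhdan and Lusztig \cite{KL} attached a polynomial $P_{u,v}(q)$; see Section~\ref{sec:kl}. For Weyl groups it describes the local intersection cohomology of a Schubert variety. Its constant term is $1$ and its coefficients are nonnegative integers \cite{EW}. There are no other restrictions, since Polo \cite{Polo} realized every such polynomial in a symmetric group (see also \cite{Caselli}). The polynomials $P_{e,w}$ of lower intervals describe the worst singularity of a Schubert variety, and Bj\"orner asked whether they are just as varied.

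\begin{problem}[Bj\"orner; see {\cite[\S1]{Brenti}}]\label{prob:bjorner}
Given elements $u\le v$ of a Coxeter group, are there a Coxeter group $W'$ and an element $w\in W'$ with $P_{u,v}=P_{e,w}$?
\end{problem}

Brenti \cite{Brenti} notes that one cannot always take $W'$ to be the original group, and reports that no partial results seem to be known. Some polynomials $P_{e,w}$ are well understood. The permutations with $P_{e,w}=1$ and with $P_{e,w}=1+q^h$ are classified in \cite{LS} and \cite{Woo}, and the case $P_{e,w}(1)=3$ is studied in \cite{BLZ}. The least positive exponent is bounded in terms of the rank in finite simply laced type \cite{GG}. A proof that $P_{u,v}$ depends only on the poset $[u,v]$ has recently been announced \cite{OpenAI}. None of these results excludes a polynomial from the lower intervals of all symmetric groups.

Our main theorem settles Problem~\ref{prob:bjorner} for finite $W'$.

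\begin{theorem}\label{thm:main}
For each $d$, only finitely many polynomials of degree $d$ are of the form $P_{e,w}$ with $w$ an element of a finite Coxeter group.
\end{theorem}

Thus, in each positive degree, all but finitely many Kazhdan--Lusztig polynomials occur for no lower interval of any finite Coxeter group. In Polo's setting we give an explicit obstruction.

\begin{theorem}\label{thm:explicit}
If $w\in S_n$ and $\deg P_{e,w}\le d$, then
\[
[q]P_{e,w}\le c(d):=8d(d^3+d^2+5d+2).
\]
In particular, for $a>72$ no permutation $w$ has $P_{e,w}=1+aq$.
\end{theorem}

Our approach has a parallel in the work of Barkley and Gaetz \cite{BG} on the hypercube decompositions of \cite{BBDVW}. They cut a lower interval along its intersection with a parabolic subgroup. The Bruhat edges inside the cut give a smaller Kazhdan--Lusztig problem, and the edges leaving it are isolated in a \emph{relative $\tR$-polynomial}. A similar separation appears twice below. When the relative polynomials are confined to a second parabolic subgroup, $P_{e,w}$ factors (Proposition~\ref{prop:product}), and this lets us discard most of $w$. For an arbitrary parabolic coset we make the separation on the moment graph, where the leaving edges contribute a factor that can be inverted. This gives the following inequality for the pattern map $\phi$ of Section~\ref{sec:patterns}.

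\begin{theorem}\label{thm:pattern}
Let $W'$ be a parabolic subgroup, not necessarily standard, of a Weyl group $W$. Write $P'$ for its Kazhdan--Lusztig polynomials. For all $w\in W$ and $k\ge0$,
\[
\sum_{i\ge k}[q^i]P_{e,w}\ \ge\ \sum_{i\ge k}[q^i]P'_{e,\phi(w)}.
\]
In particular, $\deg P_{e,w}\ge\deg P'_{e,\phi(w)}$.
\end{theorem}

The case $k=0$ is due to Billey and Braden \cite{BiBr}, who also proved a coefficientwise inequality for standard parabolic subgroups. No coefficientwise inequality holds in general: $45312$ contains $3412$, and their polynomials are $1+q^2$ and $1+q$.

The finiteness of the group is needed in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:infinite}
For every permutation $\sigma$, there is an element $w$ of a universal Coxeter group such that $[q^k]P_{e,w}$ is the number of increasing subsequences of $\sigma$ of length $k$. In particular, $(1+q)^d+aq$ is of the form $P_{e,w}$ for all $d\ge1$ and $a\ge0$.
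\end{theorem}

So Problem~\ref{prob:bjorner} has a positive answer for linear polynomials, but almost all of them require an infinite group. We do not resolve the problem when $W'$ may be infinite. We expect the answer to remain negative.

\begin{conjecture}
For large $a$, no element $w$ of any Coxeter group has $P_{e,w}=1+aq^2$.
\end{conjecture}

\subsection*{Outline}
Section~\ref{sec:prelim} recalls Kazhdan--Lusztig polynomials, moment graphs, and patterns. In Section~\ref{sec:cutting} we cut lower intervals along parabolic cosets. There we prove Theorem~\ref{thm:pattern} and the product formula, compute some families of large degree, and prove Theorem~\ref{thm:infinite}.

In Section~\ref{sec:bounded} we study elements of classical groups whose polynomial has bounded degree. We prove Theorem~\ref{thm:explicit}, and then show that such an element can be pruned, without changing its polynomial, until it has boundedly many ascents. Theorem~\ref{thm:main} follows from this.

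\section{Preliminaries}\label{sec:prelim}

Standard facts about Coxeter groups can be found in \cite{BB}.

\subsection{Kazhdan--Lusztig polynomials}\label{sec:kl}
Let $(W,S)$ be a Coxeter system. We write $D_L$ and $D_R$ for descent sets and $\ell(x,w)=\ell(w)-\ell(x)$. For $J\subseteq S$, let $W^J$ be the set of minimal representatives of $W/W_J$, and let $w_J$ be the longest element of $W_J$ when it exists. We write $x\to y$ if $yx^{-1}$ is a reflection and $\ell(x)<\ell(y)$.

The Hecke algebra $\cH$ has basis $T_x$, with $T_s^2=(q-1)T_s+q$, and involution $\bar q=q^{-1}$, $\overline{T_x}=T_{x^{-1}}^{-1}$. The element $c_w=\sum_{x\le w}P_{x,w}T_x$ is characterized by
\[
\overline{c_w}=q^{-\ell(w)}c_w,\qquad P_{w,w}=1,\qquad \deg P_{x,w}<\tfrac12\ell(x,w)\ \text{ for }x<w.
\]
These polynomials are unchanged by inverting both indices, are multiplicative in direct products, and equal $1$ in dihedral groups. Let $\mu(x,w)$ be the coefficient of $q^{(\ell(x,w)-1)/2}$ in $P_{x,w}$. We use the following facts and their left-handed versions. The first two are from \cite{KL}.
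\begin{enumerate}[(K1)]
\item If $s\in D_R(w)$, then $P_{x,w}=P_{xs,w}$ and $c_wT_s=qc_w$. If moreover $s\notin D_R(x)$ and $\mu(x,w)\ne0$, then $x=ws$.
\item If $ws>w$, then $c_wc_s=c_{ws}+\sum_{z<w,\ zs<z}\mu(z,w)q^{(\ell(z,w)+1)/2}c_z$.
\item In a Weyl group, $P_{x,w}\ge P_{y,w}$ coefficientwise for $x\le y$ \cite[Cor.~3.7]{BM}.
\end{enumerate}

For $J\subseteq D_R(w)$, put $X_J=\{x\le w\mid J\subseteq D_R(x)\}$. Apply the character $T_x\mapsto q^{\ell(x)}$ to $\overline{c_w}=q^{-\ell(w)}c_w$ and divide by the Poincar\'e polynomial of $W_J$. By (K1), this gives
\begin{equation}\label{eq:palindromic}
\sum_{x\in X_J}q^{\ell(w_J,x)}P_{x,w}(q)=\sum_{x\in X_J}q^{\ell(x,w)}P_{x,w}(q^{-1}).
\end{equation}
Taking $J=\varnothing$ recovers the known fact that $[q]P_{e,w}$ is the number of coatoms of $[e,w]$ minus the number of atoms.

\subsection{Moment graphs}
Let $W$ be a Weyl group with root system $\Phi$ spanning $V$. Let $R=\Sym(V)$, with $V$ in degree $1$. Label the edge $E=(x\to tx)$ by the positive root $\alpha_E$ of $t$. A \emph{sheaf} $\cM$ consists of $R$-modules $\cM_x$ and $\cM_E$ with $\alpha_E\cM_E=0$, and maps to $\cM_E$ from the modules at both ends of $E$. A \emph{section} over a set $U$ is a family $(m_x)_{x\in U}$ which is compatible along the edges inside $U$.

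The Braden--MacPherson sheaf $\cB=\cB(w)$ is graded and is built from the top down. One sets $\cB_w=R$ and $\cB_x=0$ for $x\not\le w$, and $\cB_E=\cB_y/\alpha_E\cB_y$ for $E=(x\to y)$. For $x<w$, the module $\cB_x$ is the minimal graded free cover of the image in $\bigoplus_{E=(x\to y)}\cB_E$ of the sections over $\{y\mid y>x\}$.

\begin{theorem}[Braden--MacPherson \cite{BM}]\label{thm:BM}
The graded rank of $\cB(w)_x$ is $P_{x,w}(q)$.
\end{theorem}

By construction, a section over an upward closed set can be extended one vertex at a time. This has the following consequence.

\begin{obs}\label{obs:flabby}
Let $U$ be an upward closed set which contains every $y>x$ but not $x$. Then $\cB_x$ and the sections over $U$ have the same image in $\bigoplus_{E=(x\to y)}\cB_E$.
\end{obs}

\subsection{Patterns and diagrams}\label{sec:patterns}
A parabolic subgroup $W'$ is generated by the reflections in the roots $\Phi'=\Phi\cap V'$ of a subspace $V'$. We give $\Phi'$ the positive system $\Phi'\cap\Phi^+$. An \emph{inversion} of $w$ is a root $\alpha\in\Phi^+$ with $w^{-1}\alpha\notin\Phi^+$. The \emph{pattern} $\phi(w)\in W'$ is the element whose inversions are the inversions of $w$ lying in $\Phi'$. The map $\phi$ is equivariant for left multiplication by $W'$ \cite[\S2]{BiBr}. Hence it identifies the labeled directed graph on each coset $W'w$ with that on $W'$.

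We regard elements of types $B_n$ and $D_n$ as permutations of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$. For $i\ge 1$ the generator $s_i$ exchanges $i$ and $i+1$, and $s_0$ is the remaining generator. In types $A$, $B$, and $D$ we identify $w$ with its set of \emph{points} $(i,w(i))$, whose coordinates are the \emph{position} and the \emph{value}. We abbreviate $P_w=P_{e,w}$.

A point $p$ \emph{dominates} $p'$, written $p\succ p'$, if it lies to the northwest of $p'$. Maximal points, chains, and antichains refer to this partial order. The inversions of $w$ are the roots $e_a-e_b$ such that the point of value $a$ dominates the point of value $b$. Here $e_{-a}=-e_a$, and the case $b=-a$ is omitted in type $D$. Passing to $w^{-1}$ reverses the partial order.

In types $B$ and $D$, a set $Q$ of points is \emph{isotropic} if $Q\cap-Q=\varnothing$. In type $A$ every set is called isotropic. An isotropic set $Q$ standardizes to a permutation, whose polynomial we denote by $P_Q$. If $Q_1,\dots,Q_k$ are disjoint and their union is isotropic, then together they form the pattern of $w$ for a parabolic subgroup $S_{|Q_1|}\times\dots\times S_{|Q_k|}$.

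In type $A$, we write $w\setminus L$ for the result of deleting a set $L$ of points and standardizing. In types $B$ and $D$, we use this notation only for $L$ in the southwest quadrant, and we delete $L\cup-L$. The result has the same type as $w$.

Any four points forming $3412$ or $4231$ are a \emph{singular quadruple}. We have $P_{3412}=P_{4231}=1+q$, and a permutation $w$ has $P_w=1$ if and only if it has no singular quadruple \cite{LS}.

Let $\cyc(w)$ be the dimension of the cycle space of the Hasse graph of a permutation $w\in S_n$. The edges of this graph correspond to the coatoms of $[e,w]$. Its $\kappa$ components are the direct summands of $w$, so $[e,w]$ has $n-\kappa$ atoms. Therefore
\begin{equation}\label{eq:cyc}
[q]P_w=\cyc(w).
\end{equation}
In particular, the Hasse graph is a forest when there is no singular quadruple (cf.~\cite{BMB}).

\section{Cutting along parabolic cosets}\label{sec:cutting}

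\subsection{The edges leaving a coset}
Fix $w$ and $W'$, and let $Y=W'w$. We compare two sheaves on $Y$. The first is the restriction $\cA$ of $\cB=\cB(w)$ to the vertices and edges in $Y$. The second, $\cB'$, is the Braden--MacPherson sheaf of $\phi(w)\in W'$, with scalars extended from $\Sym(V')$ to $R$. Put
\[
\fp=V'R,\qquad \Pi=\prod_{\alpha\in\Phi^+\setminus\Phi'}\alpha .
\]
The ideal $\fp$ is prime and $\Pi\notin\fp$. We will localize at $\fp$, a technique for moment graph sheaves found in \cite{Fiebig}.

For a sheaf $\cM$ on $Y$, let $d_x\colon\cM_x\to\bigoplus_E\cM_E$ be the natural map, the sum being over the edges $E=(x\to y)$ in $Y$. Let $\partial_x\cM$ be the image in this sum of the sections over $\{y\in Y\mid\ell(y)>\ell(x)\}$.

\begin{lemma}\label{lem:leaving}
Let $x\in Y$.
\begin{enumerate}[(a)]
\item For $\cB'$ we have $\im d_x=\partial_x\cB'$. If $x\ne w$, then $\ker d_x\subseteq\fp\cB'_x$.
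\item For $\cA$ we have $\Pi\cdot\partial_x\cA\subseteq\im d_x\subseteq\partial_x\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=\{y\in W\mid\ell(y)>\ell(x)\}$. Part (a) follows from Observation~\ref{obs:flabby} for $W'$ and the set $U\cap Y$, together with the minimality of the cover. The second inclusion in (b) follows from Observation~\ref{obs:flabby} for $W$ and $U$, by restricting sections to $Y$.

For the first inclusion, let $\sigma$ be a section of $\cA$ over $U\cap Y$. The label of every edge with exactly one end in $Y$ divides $\Pi$. So $\Pi\sigma$, extended by zero, is a section of $\cB$ over $U$. By Observation~\ref{obs:flabby}, its image on the edges directed away from $x$ comes from $\cB_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We construct a degree-preserving morphism $\psi\colon\cA\to\cB'$ by descending induction on length. At vertices of length at least $\ell(w)$ other than $w$, both sheaves vanish. Let $\psi_w$ be the identity.

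Suppose that $\psi$ is defined at the vertices longer than $x$. It induces maps on the edges directed away from $x$, and these send $\partial_x\cA$ into $\partial_x\cB'$. By Lemma~\ref{lem:leaving}, we obtain a map from $\cA_x$ to $d_x(\cB'_x)$. As $\cA_x$ is free, this lifts to a degree-preserving map $\psi_x\colon\cA_x\to\cB'_x$.

After localizing at $\fp$, both inclusions in Lemma~\ref{lem:leaving}(b) become equalities. The same induction therefore gives a morphism $\iota\colon\cB'_\fp\to\cA_\fp$ which is the identity at $w$.

We claim that $\psi\iota$ is invertible at every vertex. Suppose this holds at the vertices longer than $x\ne w$. Then $\psi\iota$ is an automorphism of $(\partial_x\cB')_\fp$. By Lemma~\ref{lem:leaving}(a) and Nakayama's lemma, it is surjective on $(\cB'_x)_\fp$, and hence invertible. This proves the claim. In particular, each $\psi_x$ is surjective over the fraction field of $R$.

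Take $x\in Y$ with $\phi(x)=e$, and choose homogeneous bases of $\cA_x$ and $\cB'_x$. The map $\psi_x$ sends the basis elements of degree less than $k$ into the span of those of degree less than $k$. The induced map on the quotients by these spans is still surjective over the fraction field. So $\cA_x$ has at least as many basis elements of degree at least $k$ as $\cB'_x$ has. By Theorem~\ref{thm:BM}, this is the desired inequality with $P_{x,w}$ in place of $P_{e,w}$. Now apply (K3).
\end{proof}

\subsection{Relative polynomials and a product formula}
Let $W$ be any Coxeter group, let $J\subseteq S$, and let $\cH_J$ be the Hecke algebra of $W_J$. For $a\in W^J$, write
\[
\overline{T_a}=\sum_{a'\in W^J}T_{a'}\,\rho_{a',a},\qquad\rho_{a',a}\in\cH_J .
\]
Up to normalization, the coefficients of $\rho_{e,a}$ in the basis $\overline{T_x}$ are the relative $\tR$-polynomials $\tR_{x,a,I}$ of \cite{BG}, for the ideal $I=[e,a]\cap W_J$. When the elements $\rho_{a',a}$ act by scalars, the two sides of the cut do not interact. The resulting formula is a Hecke algebra form of the fiber bundles attached to Billey--Postnikov decompositions \cite{RS}.

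\begin{proposition}\label{prop:product}
Let $J,J'\subseteq S$ and $K=J\cap J'$. Suppose that $u\in W_{J'}$ and $v\in W_J$ satisfy $K\subseteq D_R(u)\cap D_L(v)$, and let $w=uw_Kv$. Then
\[
P_{ab,w}=P_{a,u}P_{b,v}\qquad\text{for all }a\in W_{J'}\cap W^K\text{ and }b\in W_J.
\]
In particular, $P_{e,w}=P_{e,u}P_{e,v}$.
\end{proposition}
\begin{proof}
Let $a$ and $a'$ range over $W_{J'}\cap W^K$, which is contained in $W^J$. Since $\overline{T_a}\in\cH_{J'}$, its expansion involves only these $a'$, and each $\rho_{a',a}$ lies in $\cH_K$. By (K1), $\cH_K$ acts from the left on both $c_{w_K}$ and $c_v$ by the character $\chi\colon T_x\mapsto q^{\ell(x)}$. So for $y=w_K$ and for $y=v$,
\[
\overline{T_ac_y}=q^{-\ell(y)}\sum_{a'}\chi(\rho_{a',a})\,T_{a'}c_y .
\]
Again by (K1), $c_u=\sum_aP_{a,u}T_ac_{w_K}$. Comparing the two choices of $y$, we find that
\[
h=\sum_aP_{a,u}T_ac_v=\sum_{a,b}P_{a,u}P_{b,v}T_{ab}
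\]
satisfies $\bar h=q^{\ell(w_K)-\ell(u)-\ell(v)}h=q^{-\ell(w)}h$. The products $ab$ are distinct and length-additive. As $P_{a,u}=P_{aw_K,u}$, the coefficients of $h$ obey the required degree bounds. Thus $h=c_w$.
\end{proof}

\begin{corollary}\label{cor:cut}
Let $w$ have type $A$, $B$, or $D$. Let $L$ be a set of points, and let $G$ be a chain, possibly empty, disjoint from $L$. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $L$ occupies the first positions and $L\cup G$ occupies the lowest values.
\item $L$ occupies the lowest values and $L\cup G$ occupies the first positions.
\end{enumerate}
In types $B$ and $D$, assume also that $L\cup G$ has negative values in case (a), and negative positions in case (b). Then $P_w=P_{L\cup G}\,P_{w\setminus L}$.
\end{corollary}
\begin{proof}
In case (a), let $W_{J'}$ be the symmetric group on the lowest $|L\cup G|$ letters, and let $W_J$ be the subgroup fixing the lowest $|L|$ letters. Take $u\in W_{J'}$ to be the standardization of $L\cup G$, and take $v\in W_J$ to be $w\setminus L$. The chain $G$ occupies the last positions of $u$ and the lowest values of $w\setminus L$. So $K\subseteq D_R(u)\cap D_L(v)$, and $w=uw_Kv$. Case (b) is case (a) for $w^{-1}$.
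\end{proof}

\subsection{Families of large degree}
For $k\ge1$, define the following permutations.
\begin{itemize}
\item $F_k=34\cdots(k+2)12$: an antichain of size $k$ dominating one of size $2$.
\item $M_k$: one point dominating a direct sum of $k$ copies of $231$.
\item $\Theta_k=s_{k+1}\cdots s_2s_1s_2\cdots s_{k+1}$: an antichain of size $k$ between two points.
\end{itemize}
Define also
\[
\Theta_k^B=s_k\cdots s_1s_0s_1\cdots s_k\in B_{k+1},\qquad
\Theta_k^D=s_k\cdots s_2s_1s_0s_2\cdots s_k\in D_{k+1}.
\]
The inversions of these two elements are the positive roots involving $e_{k+1}$.

\begin{lemma}\label{lem:families}
We have $\deg P_{F_k}=\lfloor k/2\rfloor$ and $P_{M_k}=(1+q)^k$. Each of $\Theta_k$, $\Theta_k^B$, and $\Theta_k^D$ has polynomial $(1+q)^{k-1}$.
\end{lemma}
\begin{proof}
Brenti and Simion \cite{BS} proved that $P_{F_k}=\sum_j\binom{k-j}{j}q^j$. For $M_k$, apply Corollary~\ref{cor:cut}(b), with $G$ the maximal point and $L$ the first copy of $231$. This gives $P_{M_k}=P_{4231}P_{M_{k-1}}$.

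In the last three families, the first member lies in a dihedral group. Each later member is $sys$, where $y$ is the previous member and $s$ is a new generator. Proposition~\ref{prop:product} gives $c_{sy}=c_sc_y$. By (K2), any term of $c_{sy}c_s$ other than $c_{sys}$ is indexed by $sz$, where $\mu(z,y)\neq0$ and $s$ commutes with the support of $z$.

We check that there is no such $z$. If $y=\Theta_1^D$, then $z=e$, and $\mu(e,y)=0$. Otherwise $y$ begins and ends with a generator $s'$ that does not commute with $s$. Then (K1) forces $z=ys'$, whose support contains $s'$. Hence $c_{sys}=c_sc_yc_s$, and the coefficient of $T_e$ is $(1+q)P_{e,y}$.
\end{proof}

\subsection{Universal Coxeter groups}
The multiplication rule used here is due to Dyer \cite{Dyer}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\sigma\in S_m$. Let $W$ be generated by involutions $s_1,\dots,s_m,t_1,t_2$ with no other relations. Put
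\[
x=s_1\cdots s_m,\qquad y=s_{\sigma(m)}\cdots s_{\sigma(1)},\qquad w=x\,t_1t_2\,y .
\]
Every nonidentity element of $W$ has a single right descent. So if $z$ ends in a letter $t\ne s$, then (K1) and (K2) give $c_zc_s=c_{zs}$ unless $z$ ends in $st$. No two letters of $w$ at distance two are equal, so $c_w$ is the product of the elements $1+T_s$ over the letters $s$ of $w$.

Terms containing $T_{t_1}$ or $T_{t_2}$ do not contribute to the coefficient of $T_e$. The coefficient of $T_e$ in $T_zT_{z'}$ is $q^{\ell(z)}$ if $z'=z^{-1}$, and is zero otherwise. Thus $P_{e,w}=\sum_zq^{\ell(z)}$, summed over the common subwords $z$ of $x$ and $y^{-1}$. These are the increasing subsequences of $\sigma$. For the last assertion, take $\sigma=(a+1)(a+2)\cdots(a+d)\,a\cdots21$.
\end{proof}

\section{Lower intervals of bounded degree}\label{sec:bounded}

Fix $d\ge1$. A quantity is \emph{bounded} if it has an upper bound depending only on $d$.

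\subsection{Cycles in the Hasse graph}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The case $d=0$ is trivial. By Theorem~\ref{thm:pattern} and Lemma~\ref{lem:families}, $w$ avoids $F_{2d+2}^{-1}$, $M_{d+1}$, and $\Theta_{d+2}$. It also has no $d+1$ disjoint singular quadruples, since together they would form a pattern with polynomial $(1+q)^{d+1}$.

Let $Z$ be the union of a maximal family of disjoint singular quadruples, so that $|Z|\le4d$. The Hasse graph of $w\setminus Z$ is a forest. Hence every cycle in the Hasse graph of $w$ meets $Z$, and $\cyc(w)$ is at most the number of edges which meet $Z$ and are not bridges. By \eqref{eq:cyc}, and by passing to $w^{-1}$ for upward edges, it suffices to show the following: at most $d^3+d^2+5d+2$ of the downward edges at a point $u$ are not bridges.

Let $D$ be the set of points dominated by $u$, and let $D_1,\dots,D_m$ be its direct summands from left to right. The downward edges at $u$ end at the maximal points of $D$.

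First consider a summand $D_j$ with maximal points $a_1,\dots,a_r$ from left to right, where $r\ge2$. For each $i<r$, some point $z_i$ is dominated by both $a_i$ and $a_{i+1}$, since otherwise $D_j$ would split just before $a_{i+1}$. So $D_j$ contains $231$. As $w$ avoids $M_{d+1}$, there are at most $d$ such summands.

The maximal points of $D_j$ dominating $z_i$ are consecutive. There are at most $d+1$ of them, because $w$ avoids $\Theta_{d+2}$. It follows that the triples $\{a_i,a_{i+1},z_i\}$ with $i\equiv1\pmod{d+1}$ are disjoint and mutually incomparable, so they form a direct sum of copies of $231$. There are at most $d$ of these triples, which gives $r\le d^2+d+1$.

Now suppose that $D_j$ has a single maximal point, and that the edge joining it to $u$ is not a bridge. Then some point of $D_j$ is dominated by a point $u'$ incomparable to $u$. If $u'$ is southwest of $u$, then it also dominates all of $D_1,\dots,D_{j-1}$. So $w$ contains $F_j^{-1}$, and $j\le2d+1$. If $u'$ is northeast of $u$, then similarly $m-j+1\le2d+1$.

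In total, at most $d(d^2+d+1)+4d+2$ downward edges at $u$ are not bridges.
\end{proof}

The maximal points of any diagram form an increasing sequence, and those dominating a given point are consecutive in it. This yields the following.

\begin{obs}\label{obs:maximal}
If a maximal point $p$ lies in a singular quadruple, then either $p$ dominates a copy of $231$, or $p$ and an adjacent maximal point both dominate some incomparable pair.
\end{obs}

\begin{lemma}\label{lem:maxima}
Let $w$ be a permutation with $\deg P_w\le d$. Then at most $3c(d)$ maximal points of $w$ lie in singular quadruples.
\end{lemma}
\begin{proof}
By Theorems~\ref{thm:pattern} and~\ref{thm:explicit}, every pattern $Q$ of $w$ has $\cyc(Q)\le c(d)$.

Let $M$ be the set of maximal points which dominate a $231$. Choose an inclusion-minimal set $Z$ of nonmaximal points such that each $p\in M$ dominates a $231$ in $Z$. No point of $Z$ dominates a $231$ in $Z$, since such a point could be dropped.

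Work in the Hasse graph of $M\cup Z$. Given $p\in M$, take a copy $a,b\succ z$ of $231$ in $Z$ dominated by $p$. Take saturated chains from $p$ to $z$ through $a$ and through $b$. They begin with different edges, because a common second vertex would dominate $a$, $b$, and $z$. Their sum modulo $2$ is an element of the cycle space which uses edges at $p$ and at no other point of $M$. These elements are independent, so $|M|\le c(d)$.

Next consider the adjacent pairs $p,p'$ of maximal points, with $p$ on the left, such that both dominate some incomparable pair. Let $M'$ be the union of these adjacent pairs. Choose an inclusion-minimal set $Z'$ of nonmaximal points which contains such an incomparable pair $a,b$ for each $p,p'$. As before, no point of $Z'$ dominates an incomparable pair in $Z'$.

In the Hasse graph of $M'\cup Z'$, add modulo $2$ four saturated chains, from each of $p,p'$ to each of $a,b$. The sum lies in the cycle space, uses two edges at $p'$, and uses no edge at a point of $M'$ to the right of $p'$. These sums are independent, so there are at most $c(d)$ adjacent pairs. The lemma follows from Observation~\ref{obs:maximal}.
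\end{proof}

An \emph{ascent} of $w$ is a pair of adjacent positions on which $w$ increases.

\begin{lemma}\label{lem:ascents}
A permutation $w$ with $a$ maximal points and $b$ minimal points has at most $3\cyc(w)+2a+2b$ ascents.
\end{lemma}
\begin{proof}
Call a Hasse edge $p\succ p'$ a \emph{bond} if it is the only downward edge at $p$ and the only upward edge at $p'$. Any other point is then related in the same way to $p$ and to $p'$. So no point has position between theirs, and each bond is a descent.

Suppose there are $n$ points, $\kappa$ components, and $n-\kappa+\gamma$ edges, where $\gamma=\cyc(w)$. The number of downward edges at $p$, minus one, sums to $\gamma+b-\kappa$ over the nonminimal points $p$. So at most $2(\gamma+b-\kappa)$ edges share their upper end with another edge. Likewise at most $2(\gamma+a-\kappa)$ edges share their lower end. This leaves at least $n-3\gamma-2a-2b$ bonds.
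\end{proof}

\subsection{Pruning}

\begin{definition}
Let $w$ have type $A$, $B$, or $D$. A point is \emph{removable} if it is maximal or minimal, lies in no singular quadruple, and, in types $B$ and $D$, lies in the southwest quadrant. We say $w$ is \emph{pruned} if it has no removable point.
\end{definition}

\begin{proposition}\label{prop:prune}
If $p$ is removable, then $P_w=P_{w\setminus p}$.
\end{proposition}
\begin{proof}
We use induction on the number of points, for all three types together. By passing to $w^{-1}$, we may assume that $p$ is maximal. Let $L_0$ and $D$ be the sets of points southwest and southeast of $p$. All remaining points other than $p$ are northeast of $p$.

Suppose that $D$ is a chain. Apply Corollary~\ref{cor:cut}(a) with $G=D$ three times: to $w$ with $L=L_0\cup p$, and to both $w\setminus p$ and $L_0\cup p\cup D$ with $L=L_0$. We get
\begin{align*}
P_w&=P_{L_0\cup p\cup D}\,P_{w\setminus(L_0\cup p)},\\
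P_{w\setminus p}&=P_{L_0\cup D}\,P_{w\setminus(L_0\cup p)},\\
P_{L_0\cup p\cup D}&=P_{L_0\cup D}\,P_{p\cup D}.
\end{align*}
Since $p\cup D$ is a chain, $P_{p\cup D}=1$, and the claim follows.

Suppose that $D$ is not a chain. It avoids $231$, as $p$ lies in no $4231$. A nonempty $231$-avoiding permutation either begins with its largest value or is a nontrivial direct sum. So $D$ consists of a chain $C$, possibly empty, dominating a direct sum of nonempty sets $A$ and $B$, with $A$ southwest of $B$.

No point of $L_0$ is higher than a point of $B$, and no point northeast of $p$ is to the left of a point of $A$. Indeed, either would put $p$ in a $3412$ with one point of $A$ and one of $B$. Put $L=L_0\cup A$ and $G=p\cup C$. Then $L$ occupies the lowest values and $L\cup G$ occupies the first positions.

In types $B$ and $D$, all values in $L\cup G$ are negative. If some $z\in L\cup G$ had positive position, then $-z$ would lie to its left, and so in $L\cup G$, which is impossible. Thus Corollary~\ref{cor:cut}(b) applies to $w$ and to $w\setminus p$, giving
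\[
P_w=P_{L\cup G}\,P_{w\setminus L},\qquad P_{w\setminus p}=P_{L\cup C}\,P_{w\setminus(L\cup p)}.
\]
Both $L\cup G$ and $w\setminus L$ have fewer points than $w$, and $p$ is removable in each. By induction the corresponding factors agree.
\end{proof}

\begin{proposition}\label{prop:few-ascents}
If $w$ is pruned and $\deg P_w\le d$, then $w$ and $w^{-1}$ have boundedly many ascents.
\end{proposition}
\begin{proof}
The hypotheses are preserved by inversion, so it is enough to treat $w$. In type $A$, Lemma~\ref{lem:maxima} bounds the numbers of maximal and minimal points. Lemma~\ref{lem:ascents} and Theorem~\ref{thm:explicit} then finish the proof. Now let $w$ have type $B$ or $D$. Theorem~\ref{thm:pattern} gives $\deg P_Q\le d$ for every isotropic set $Q$.

We first bound antichains in the northwest quadrant. Given one of size $2d+4$, replace two of its points by their negatives. The result is an isotropic copy of $F_{2d+2}$, contradicting Lemma~\ref{lem:families}. By symmetry, antichains in the southeast quadrant are also bounded.

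Next we bound the number of maximal points. Those in the northwest and southeast quadrants form antichains, so their number is bounded. Let $p$ be a maximal point in the southwest quadrant, other than the rightmost such point. It lies in a singular quadruple, and the maximal points adjacent to it have negative values. By Observation~\ref{obs:maximal}, $p$ lies in a singular quadruple within the isotropic set of points with negative values. Lemma~\ref{lem:maxima} bounds the number of such $p$.

The same argument for $w^{-1}$ bounds the number of minimal points in the southwest quadrant. Their negatives are the maximal points in the northeast quadrant. So $w$ has boundedly many maximal points, and hence boundedly many minimal points.

Now we bound all antichains. By the above and by symmetry, it suffices to bound an antichain in the southwest quadrant whose points all lie strictly between a fixed maximal point $u$ and a fixed minimal point $z$. Discard $-u$ and $-z$ if they occur, leaving $k$ points. If $z\ne-u$, these points form an isotropic copy of $\Theta_k$ with $u$ and $z$. If $z=-u$, take the parabolic subgroup of type $B_{k+1}$ or $D_{k+1}$ on the values of these points, of $u$, and of their negatives. The pattern of $w$ there is $\Theta_k^B$ or $\Theta_k^D$. In each case $k\le d+1$, by Theorem~\ref{thm:pattern} and Lemma~\ref{lem:families}.

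Finally, let $Q$ be the isotropic set of points with negative positions. Its maximal points and its minimal points form antichains, and $\cyc(Q)\le c(d)$. By Lemma~\ref{lem:ascents}, $Q$ has boundedly many ascents. The element $w$ has at most twice as many, plus one.
\end{proof}

\subsection{Bounding the coefficients}

\begin{proposition}\label{prop:coefficients}
Let $w$ have type $A$, $B$, or $D$, and suppose that $w$ and $w^{-1}$ each have at most $r$ ascents. Then $[q^k]P_w$ has an upper bound depending only on $r$ and $k$.
\end{proposition}
\begin{proof}
Let $J=D_R(w)\setminus\{s_0\}$. The orbits of $W_J$ divide the positions into at most $r+2$ intervals, which we call \emph{runs}. Every $x\in X_J$ is decreasing on each run.

For $k\ge 1$, let $n_k$ be the number of $x\in X_J$ with $\ell(x,w)<2k$. Compare the coefficients of $q^k$ in \eqref{eq:palindromic}. On the left, the term $x=w_J$ contributes $[q^k]P_w$. On the right, $x$ contributes the coefficient of $q^{\ell(x,w)-k}$ in $P_{x,w}$. This vanishes unless $\ell(x,w)<2k$, and then the exponent is less than $k$. By (K3),
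\[
[q^k]P_w\le n_k\cdot\max_{j<k}\,[q^j]P_w .
\]
By induction on $k$, it remains to bound $n_k$ in terms of $r$ and $k$.

Each $x\in X_J$ is joined to $w$ by a chain of Bruhat covers inside $X_J$ \cite[Thm.~2.5.5]{BB}. So it suffices to bound, in terms of $r$ and $j=\ell(x,w)$, the number of elements of $X_J$ covered by $x$.

A reflection moves at most four points, so $x^{-1}$ has at most $r+8j$ ascents. Cut the positions into runs, and cut the values at the ascents of $x^{-1}$. This divides the points of $x$ into at most $(r+2)(r+8j+1)$ \emph{cells}. Each cell is a chain with consecutive positions and consecutive values.

An element of $X_J$ covered by $x$ comes from the inversion given by a pair $p\succ p'$. These points lie in different runs, and hence in different cells. The root of a cover is not a positive combination of two other inversions. Otherwise, the edge could be replaced by a path of length at least three in the corresponding coset of a rank two subgroup. So the only points $z$ which can satisfy $p\succ z\succ p'$ are $-p$ and $-p'$. Thus $p$ is one of the last three points of its cell, and $p'$ is one of the first three points of its cell. The number of choices is at most nine times the square of the number of cells.
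\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ have type $A$, $B$, or $D$, with $\deg P_w\le d$. By Proposition~\ref{prop:prune}, we may assume that $w$ is pruned. Propositions~\ref{prop:few-ascents} and~\ref{prop:coefficients} then bound the coefficients of $q,\dots,q^d$. So the classical groups give only finitely many polynomials of degree at most $d$.

Dihedral groups give only the polynomial $1$, and there are finitely many other irreducible finite Coxeter groups. For an arbitrary finite Coxeter group, $P_{e,w}$ is a product of polynomials from the irreducible factors. If it has degree $d$, then at most $d$ of these are different from $1$, and each has degree at most $d$. This leaves finitely many possibilities.
\end{proof}

\end{document}
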